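\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cvx}{Cvx}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Seidel--Stern theorems for continued fractions\\
  of convex sets and convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study continued fractions in ordered semigroups with an order
  reversing involution. The sufficiency part of the Seidel--Stern
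  theorem is proved in all such semigroups under an integral condition
  on the shapes of the terms, and this condition is optimal already for
  planar convex bodies. For arbitrary sequences of finite non-negative
  convex functions vanishing at the origin, we obtain necessary and
  sufficient conditions for convergence, both for the Legendre--Fenchel
  transform and for the Artstein-Avidan--Milman transform.
\end{abstract}

\section{Introduction}

Polarity of convex sets and the duality transforms of convex functions
behave in many respects like the map $x\mapsto1/x$, see \cite{MilRot}.
Molchanov \cite{Mol} used this analogy to define the continued fraction
$(x_1+(x_2+\cdots)^*)^*$ in a partially ordered semigroup with an order
reversing involution $x\mapsto x^*$. For positive numbers, the
Seidel--Stern theorem says that it converges exactly when
$\sum x_n=\infty$, see \cite[Th.~4.28]{JT}.

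In a semigroup, the terms are compared with a self-polar element $h$ by
bounds $r_nh\le x_n\le R_nh$. The convergence theorems of \cite{Mol}
assume a Lipschitz condition on the involution and need terms that are
sufficiently large or sufficiently close to multiples of $h$. For
instance, a convex function $f$ with $rh\le f\le Rh$ is covered as a
constant term for the Legendre--Fenchel transform if $r^2+4r/R>4$.

Molchanov and Reitzner \cite{MR} have recently gone much further for
convex bodies with the origin in their interiors. They prove convergence
for every constant term and characterise divergence by the existence of
a certain sequence of vectors. Their results show that
$\sum\sqrt{r_nr_{n+1}}=\infty$ suffices for convergence, while
$\sum r_n=\infty$ does not. They ask under which conditions $\sum r_n$
determines convergence, and prove that it does so if the ratios
$R_n/r_n$ are bounded.

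Section~\ref{sec:conv} deals with general semigroups and assumes no
Lipschitz condition. We show that $\sum r_nr_{n+1}=\infty$ implies
convergence, which contains the convergence criteria of
\cite[Sec.~3]{Mol} and settles the case of constant terms. The main
result of that section, Theorem~\ref{thr:shape}, states that
$\sum r_n=\infty$ suffices if
\begin{displaymath}
  \frac{R_n}{r_n}\le\kappa(r_1+\cdots+r_n),\qquad
  \int_1^\infty\frac{ds}{s\kappa(s)}=\infty,
\end{displaymath}
with a non-decreasing function $\kappa$. This is new for convex bodies
too. Section~\ref{sec:sets} shows that it fails for planar convex bodies
whenever the integral is finite. Thus the ratios may grow like
$\log(r_1+\cdots+r_n)$, but not like any higher power of this logarithm.

Under an arithmetic--harmonic mean inequality, which holds for sets and
for both transforms of functions, the condition
$\sum\sqrt{r_nr_{n+1}}=\infty$ suffices without any upper bounds. This
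is an analogue of Pringsheim's test \cite{Pr}. In dimensions $d\ge2$ it
cannot be weakened for any sequence $\{r_n\}$. We do not know if it
suffices in semigroups without the mean inequality.

Section~\ref{sec:functions} characterises convergence for all sequences
of finite convex functions, see Theorems~\ref{thr:L} and~\ref{thr:A}.
The second of these contains the vector criterion of \cite{MR} as the
case of support functions. On the line, the first reduces to the exact
analogue of the Seidel--Stern theorem.

\section{Continued fractions on semigroups}
\label{sec:semigroups}

Let $\KK$ be a partially ordered abelian semigroup in which $x\le y$
implies $x+z\le y+z$, and whose neutral element $\neutral$ is the
smallest element. Let $x\mapsto x^*$ be an order reversing involution.
The multiplicative group $(0,\infty)$ acts on $\KK$ by additive order
preserving maps $x\mapsto ax$ with $(ax)^*=a^{-1}x^*$. Fix $h=h^*$ such
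that $ah+bh=(a+b)h$, and put $0x=\neutral$ and $\infty h=\neutral^*$. As
in \cite{Mol}, let
\begin{displaymath}
  \rho_h(x,y)=\inf\{t\ge0:\;x\le y+th,\;y\le x+th\},\qquad
  \KK_h=\{x:\;x\le ah\text{ for some }a>0\}.
\end{displaymath}
Assume that $x\le y$ whenever $x\le y+th$ for all $t>0$, and that
$(\KK_h,\rho_h)$ is complete.

The law $(a+b)x=ax+bx$ is imposed in \cite{Mol} for all $x$. We only
require a constant $c\ge1$ such that, for $0\le a\le b$ and
$r,R\in(0,\infty)$,
\begin{align}
  \label{eq:D1}
  ax+c^{-1}(b-a)rh&\le bx &&\text{if }x\ge rh,\\
  \label{eq:D2}
  bx&\le ax+c(b-a)Rh &&\text{if }x\le Rh.
\end{align}
In the setting of \cite{Mol} these hold with $c=1$. The weaker form is
needed for the Legendre--Fenchel transform.

The approximants $z_n=[x_1,\dots,x_n]$ are defined by $[x_1]=x_1^*$ and
$[x_1,\dots,x_n]=(x_1+[x_2,\dots,x_n])^*$. Unless stated otherwise,
convergence refers to $\rho_h$. For $N\ge1$, put $L^N_{N+1}=\neutral$,
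$U^N_{N+1}=\neutral^*$ and
\begin{equation}
  \label{eq:LU}
  L_n^N=(x_n+U^N_{n+1})^*,\qquad U_n^N=(x_n+L^N_{n+1})^*,\qquad n\le N.
\end{equation}
In particular, $L_N^N=\neutral$ and $U_N^N=x_N^*$. The maps
$y\mapsto(x_n+y)^*$ reverse the order, and all elements lie between
$\neutral$ and $\neutral^*$. Hence $L_n^N$ increases and $U_n^N$
decreases with $N$. Moreover, $L_1^{2k}=z_{2k}$, $U_1^{2k-1}=z_{2k-1}$,
and $L_1^N\le z_m\le U_1^N$ for $m\ge N$. Therefore,
\begin{equation}
  \label{eq:gap}
  U_1^N\le L_1^N+\eps h\quad\text{implies}\quad
  \rho_h(z_k,z_m)\le\eps\text{ for all }k,m\ge N.
\end{equation}

Let $\Cvx_0(\R^d)$ be the family of lower semicontinuous convex
functions $f:\R^d\to[0,\infty]$ with $f(0)=0$, with pointwise addition
and order.

\begin{example}
  \label{ex:L}
  Equip $\Cvx_0(\R^d)$ with the \emph{Legendre--Fenchel transform}
  $f^*(y)=\sup_x(\la x,y\ra-f(x))$ and $h(x)=\|x\|^2/2$. Pointwise
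  multiplication does not satisfy $(af)^*=a^{-1}f^*$, so we let $a$ act
  by $f\mapsto f(\sqrt a\,\cdot)$. On $h$ the two actions agree.
\end{example}

\begin{example}
  \label{ex:A}
  Equip $\Cvx_0(\R^d)$ with pointwise multiplication by scalars and the
  \emph{A-transform} of Artstein-Avidan and Milman \cite{AM},
  \begin{displaymath}
    f^o(y)=\inf\{s\ge0:\;\la x,y\ra\le1+sf(x)
    \text{ whenever }f(x)<\infty\}.
  \end{displaymath}
  Let $h$ be any finite function with $h^o=h$, for instance
  $h(x)=\|x\|$.
\end{example}

\begin{example}
  \label{ex:S}
  Consider closed convex sets containing the origin, with the closed
  Minkowski sum, polarity $K\mapsto K^*$, and $h$ being the unit ball
  $B$. Then $\rho_h$ is the Hausdorff metric. The support function
  satisfies $s_K^o=s_{K^*}$, so $K\mapsto s_K$ embeds this semigroup
  into that of Example~\ref{ex:A}.
\end{example}

For sets, the following inequality is a case of Firey's
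arithmetic--harmonic mean inequality \cite{Fir}, see also \cite{MilRot}.

\begin{lemma}
  \label{lemma:ex}
  The above assumptions hold with $c=2$ in Example~\ref{ex:L} and with
  $c=1$ in Examples~\ref{ex:A} and~\ref{ex:S}. In all three examples,
  \begin{equation}
    \label{eq:AH}
    (1+t)^2(x+th)^*\le x^*+th,\qquad x\in\KK,\;t>0.
  \end{equation}
\end{lemma}
\begin{proof}
  Completeness holds because pointwise limits preserve convexity and
  positive homogeneity. Apart from \eqref{eq:AH}, only \eqref{eq:D1} and
  \eqref{eq:D2} in Example~\ref{ex:L} need a proof. Let
  $\alpha=\sqrt a<\beta=\sqrt b$. If $f\ge rh$, convexity gives
  \begin{displaymath}
    f(\beta y)\ge f(\alpha y)+(1-\alpha/\beta)f(\beta y)
    \ge f(\alpha y)+\tfrac12(b-a)rh(y).
  \end{displaymath}
  If $f\le Rh$, then
  \begin{displaymath}
    \frac{f(\beta y)-f(\alpha y)}{\beta-\alpha}
    \le\frac{f((\alpha+\beta)y)}{\beta}\le2(\alpha+\beta)Rh(y).
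  \end{displaymath}

  In Example~\ref{ex:L}, \eqref{eq:AH} reads
  $(f+th)^*((1+t)y)\le f^*(y)+th(y)$. It follows by adding the Fenchel
  inequality for $f$ to $t$ times that for $h$. In Example~\ref{ex:A},
  let $f(x)$ and $f^o(y)$ be finite and $k=\la x,y\ra-1>0$. Then
  $k\le f(x)f^o(y)$ and $k\le h(x)h(y)$. By the Cauchy--Schwarz
  inequality,
  \begin{displaymath}
    (1+t)^2k\le(f(x)+th(x))(f^o(y)+th(y)).
  \end{displaymath}
  This proves \eqref{eq:AH} in Example~\ref{ex:A}, and hence in
  Example~\ref{ex:S}.
\end{proof}

\section{Convergence results}
\label{sec:conv}

Throughout this section,
\begin{displaymath}
  r_nh\le x_n\le R_nh,\qquad 0<r_n<\infty,\quad r_n\le R_n\le\infty.
\end{displaymath}
In particular, $z_n\le r_1^{-1}h$ for all $n$. Define numbers by
$\mu^N_{N+1}=\infty$, $\nu^N_{N+1}=0$ and
\begin{displaymath}
  \mu_n^N=(r_n+\nu_{n+1}^N)^{-1},\qquad
  \nu_n^N=(R_n+\mu_{n+1}^N)^{-1},\qquad n\le N.
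\end{displaymath}
Downward induction gives $U_n^N\le\mu_n^Nh$ and $L_n^N\ge\nu_n^Nh$. As
$N\to\infty$, the numbers $\mu_n^N$ decrease to limits
$\mu_n\in(0,r_n^{-1}]$ that satisfy
\begin{equation}
  \label{eq:mu}
  \frac1{\mu_n}=r_n+\frac1{R_{n+1}+\mu_{n+2}}\,.
\end{equation}

The first result uses the fact that translations contract Thompson's
metric \cite{Th}. For convex bodies this idea appears in
\cite[Lemma~3.1]{MR}.

\begin{theorem}
  \label{thr:general}
  For all $k,m\ge N$,
  \begin{equation}
    \label{eq:prod}
    \rho_h(z_k,z_m)\le\frac c{r_1}\prod_{n=1}^{N-1}
    \Bigl(1+\frac{r_n}{c^2\mu_{n+1}^N}\Bigr)^{-1}.
  \end{equation}
  The continued fraction converges if $\sum r_n/\mu_{n+1}=\infty$, and
  so if $\sum r_nr_{n+1}=\infty$.
\end{theorem}
\begin{proof}
  Omit the superscript $N$. Let $\delta_N=1$ and
  $\delta_n=\delta_{n+1}/(1+c^{-2}r_n/\mu_{n+1})$, so that
  \begin{displaymath}
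    c(\delta_{n+1}-\delta_n)\mu_{n+1}=c^{-1}\delta_nr_n.
  \end{displaymath}
  We claim that $(1-\delta_n)U_n\le L_n$. This is trivial for $n=N$. If
  it holds for $n+1$, then \eqref{eq:D2} followed by \eqref{eq:D1}
  yields
  \begin{displaymath}
    (1-\delta_n)(x_n+U_{n+1})
    \le(1-\delta_n)x_n+c^{-1}\delta_nr_nh+(1-\delta_{n+1})U_{n+1}
    \le x_n+L_{n+1}.
  \end{displaymath}
  Applying the involution proves the claim for $n$. By \eqref{eq:D2},
  $U_1\le L_1+c\delta_1r_1^{-1}h$, and \eqref{eq:gap} gives
  \eqref{eq:prod}. If $\sum r_n/\mu_{n+1}=\infty$, the right-hand side
  of \eqref{eq:prod} tends to zero by monotone convergence.
\end{proof}

\begin{remark}
  The principal theorem of \cite{Mol}, Theorem~3.3, assumes among other
  things that $x_n+[x_{n+1},\dots,x_{n+2k}]\ge ah$ for all $n$, with
  fixed $k$ and $a>1$. Then
  \begin{displaymath}
    [x_{n+1},\dots,x_{n+2k}]\le[x_{n+1},\dots,x_{n+2k+1}]\le a^{-1}h,
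  \end{displaymath}
  so $x_n+a^{-1}h\ge rh+a^{-1}h$ with $r=a-a^{-1}$. Iteration and the
  distributive law assumed there give $mx_n+a^{-1}h\ge mrh$ for all
  integers $m\ge1$, whence $x_n\ge rh$. The hypothesis of
  \cite[Th.~3.8]{Mol} forces $r_nr_{n+1}>1$ for large $n$. Thus both
  convergence statements are special cases of Theorem~\ref{thr:general}.
\end{remark}

\begin{theorem}
  \label{thr:shape}
  Let $\kappa:(0,\infty)\to[1,\infty)$ be non-decreasing and satisfy
  \begin{equation}
    \label{eq:osgood}
    \int_1^\infty\frac{ds}{s\kappa(s)}=\infty.
  \end{equation}
  Put $S_n=r_1+\cdots+r_n$. If $r_nh\le x_n\le\kappa(S_n)r_nh$ for all
  $n$ and $\sum r_n=\infty$, then the continued fraction converges.
\end{theorem}
\begin{proof}
  Let $\kappa_n=\kappa(S_n)$, $R_n=\kappa_nr_n$, $\eps_n=r_n/\mu_{n+1}$
  and $P_n=\prod_{j=1}^n(1+\kappa_j\eps_j)$ with $P_0=1$. Since
  $R_{n+1}+\mu_{n+2}=\mu_{n+2}(1+\kappa_{n+1}\eps_{n+1})$, dividing
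  \eqref{eq:mu} by $P_{n-1}$ gives
  \begin{displaymath}
    \frac1{\mu_nP_{n-1}}\ge\frac{r_n}{P_{n-1}}+\frac1{\mu_{n+2}P_{n+1}}\,.
  \end{displaymath}
  Summing over odd and even $n$ separately shows that
  $\sum r_n/P_{n-1}\le A$, where $A=\mu_1^{-1}+\mu_2^{-1}$. As $P_n$
  increases, $S_n\le AP_{n-1}$. Hence $P_n\to\infty$ and
  \begin{displaymath}
    \eps_n=\frac{P_n-P_{n-1}}{P_{n-1}\kappa_n}
    \ge\int_{P_{n-1}}^{P_n}\frac{ds}{s\kappa(As)}\,.
  \end{displaymath}
  By \eqref{eq:osgood}, $\sum\eps_n=\infty$, so
  Theorem~\ref{thr:general} applies.
\end{proof}

The inequality $x+x\le4x$ in the next statement holds in the setting of
\cite{Mol} and in Example~\ref{ex:L}.

\begin{corollary}
  \label{cor:constant}
  Let $x+x\le4x$. The continued fraction with constant term $x$
  converges to an element $z\in\KK_h$ if and only if $x\ge rh$ for some
  $r>0$. Then $z$ is the unique solution of $z^*=z+x$.
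\end{corollary}
\begin{proof}
  If $x\ge rh$, Theorem~\ref{thr:general} gives convergence. The limit
  $z$, the element $(x+z)^*$ and every solution of the equation lie
  between $L_1^N$ and $U_1^N$ for all $N$, so they coincide.

  Conversely, let $z_n\to z\in\KK_h$. Then $z_{2k+1}\le ah$ for some $k$
  and $a$. Since $z_{n+2}\le x+z_n$ and $z_2\le x$, the element
  $z_{2k+1}^*=x+z_{2k}$ is at most a sum of $k+1$ copies of $x$. Thus
  $a^{-1}h\le4^kx$.
\end{proof}

Without upper bounds, \eqref{eq:AH} improves
Theorem~\ref{thr:general}. For convex bodies the resulting convergence
test is due to Molchanov and Reitzner \cite[Lemma~3.2, Th.~5.9]{MR}. In
the proof below, \eqref{eq:AH} replaces their argument along rays.

\begin{theorem}
  \label{thr:sqrt}
  If \eqref{eq:AH} holds, then, for all $k,m\ge N\ge2$,
  \begin{equation}
    \label{eq:rate}
    \rho_h(z_k,z_m)\le\frac{2c}{r_1}\exp\Bigl(-2\sum_{n=1}^{N-1}
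    \arsinh\frac{\sqrt{r_nr_{n+1}}}{2c}\Bigr).
  \end{equation}
  In particular, the continued fraction converges if
  $\sum\sqrt{r_nr_{n+1}}=\infty$.
\end{theorem}
\begin{proof}
  Let $\beta>0$ and $0<\tau<\sigma$. Apply \eqref{eq:AH} to $(t/\beta)x$
  with $t=(\sigma-\tau)/\tau$ and rescale to get
  \begin{equation}
    \label{eq:AH2}
    \sigma^2(x+\beta h)^*\le\tau^2x^*+(\sigma-\tau)^2\beta^{-1}h.
  \end{equation}
  Put $b_n=r_n/(2c)$. For $n<N$, let
  $\xi_n=\sum_{j=n}^{N-1}\arsinh\sqrt{b_jb_{j+1}}$ and
  $\sigma_n=\coth\xi_n$. The subtraction formula for $\coth$ yields
  \begin{equation}
    \label{eq:coth}
    (\sigma_n-\sigma_{n-1})^2
    =b_{n-1}b_n(\sigma_{n-1}^2-1)(\sigma_n^2-1).
  \end{equation}
  Omitting the superscript $N$, we show by downward induction that
  \begin{equation}
    \label{eq:ind}
    U_{n+1}\le\sigma_n^2L_{n+1}+(\sigma_n^2-1)b_nh,\qquad 1\le n<N.
  \end{equation}
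  For $n=N-1$, the coefficient of $h$ is $b_N^{-1}\ge r_N^{-1}$, and
  $U_N\le r_N^{-1}h$. If \eqref{eq:ind} holds for $n$, then
  \eqref{eq:D1} implies
  \begin{displaymath}
    L_n^*+(\sigma_n^2-1)b_nh
    \le x_n+c^{-1}(\sigma_n^2-1)r_nh+\sigma_n^2L_{n+1}
    \le\sigma_n^2U_n^*.
  \end{displaymath}
  By the involution and \eqref{eq:AH2},
  \begin{displaymath}
    U_n\le\tau^2L_n+\frac{(\sigma_n-\tau)^2}{(\sigma_n^2-1)b_n}\,h,
    \qquad 0<\tau<\sigma_n.
  \end{displaymath}
  For $n\ge2$, the choice $\tau=\sigma_{n-1}$ and \eqref{eq:coth} give
  \eqref{eq:ind} for $n-1$. For $n=1$, the choice $\tau=1$ gives
  $U_1\le L_1+b_1^{-1}e^{-2\xi_1}h$, and \eqref{eq:gap} finishes the
  proof.
\end{proof}

For $c=1$ and $r_n=r$, the exponential rate in \eqref{eq:rate} is that
of the numerical continued fraction $[r,r,\dots]$, so it is best
possible. Example~\ref{ex:rate} shows that the rate with $c=2$ is best
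possible for the Legendre--Fenchel transform.

\section{Continued fractions of convex sets}
\label{sec:sets}

Let $F_n=[K_1,\dots,K_n]$ in the setting of Example~\ref{ex:S}. Write
$F^-$ for the closure of $\bigcup F_{2k}$ and $F^+=\bigcap F_{2k-1}$. If
some odd approximant is bounded, convergence in the Hausdorff metric is
equivalent to $F^-=F^+$.

The following criterion is \cite[Th.~5.3]{MR} if the origin is interior
to all the sets. The general case is deduced from Theorem~\ref{thr:A},
whose proof does not use the present section.

\begin{lemma}
  \label{lemma:MR}
  Let $K_n$ be compact convex sets containing the origin. Then
  $F^-\ne F^+$ if and only if there are vectors $w_n$ such that
  $w_{n-1}-w_{n+1}\in K_n$ for all large $n$,
  \begin{displaymath}
    \sum s_{K_n}(w_n)<\infty
    \quad\text{and}\quad\liminf\la w_n,w_{n+1}\ra>1.
  \end{displaymath}
\end{lemma}

\begin{theorem}
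  \label{thr:sets}
  Let $d\ge2$.
  \begin{enumerate}
  \item[(i)] Let $\kappa:(0,\infty)\to[1,\infty)$ be non-decreasing. If
    \eqref{eq:osgood} holds, then a continued fraction with
    \begin{equation}
      \label{eq:shape}
      r_nB\subset K_n\subset\kappa(r_1+\cdots+r_n)r_nB,\qquad n\ge1,
    \end{equation}
    converges if and only if $\sum r_n=\infty$. If \eqref{eq:osgood}
    fails, there is a divergent continued fraction of origin-symmetric
    convex bodies that satisfies \eqref{eq:shape} with
    $\sum r_n=\infty$.
  \item[(ii)] Given positive numbers $r_n$, all continued fractions with
    $K_n\supset r_nB$ converge if and only if
    $\sum\sqrt{r_nr_{n+1}}=\infty$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The convergence statements are Theorems~\ref{thr:shape}
  and~\ref{thr:sqrt}. If \eqref{eq:shape} holds and $\sum r_n<\infty$,
  Lemma~\ref{lemma:MR} applies with a constant sequence $w_n$ of norm
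  $2$. It remains to construct the examples.

  Let $a_n>0$, $n\ge0$, satisfy $a_na_{n+1}\ge2$. In a fixed plane,
  choose successively vectors $w_n$ of length $a_n$ such that the angle
  between $w_n$ and $w_{n+1}$ has cosine $2/(a_na_{n+1})$. With
  $p_n=w_{n-1}-w_{n+1}$, we have
  \begin{equation}
    \label{eq:plane}
    \la w_n,w_{n+1}\ra=2,\qquad\la p_n,w_n\ra=0,\qquad
    \|p_n\|\le a_{n-1}+a_{n+1}.
  \end{equation}
  The body $K_n=\conv(r_nB\cup\{p_n,-p_n\})$ has
  $s_{K_n}(w_n)=r_na_n$. By Lemma~\ref{lemma:MR}, the continued fraction
  diverges if $\sum r_na_n<\infty$.

  For (ii), let $\sum\sqrt{r_nr_{n+1}}<\infty$. Put $r_{-1}=r_0=r_1$ and
  \begin{equation}
    \label{eq:an}
    a_n=2\sqrt{\max(r_{n-1},r_{n+1})/r_n}\,.
  \end{equation}
  Then $a_na_{n+1}\ge4$ and $\sum r_na_n<\infty$.

  For (i), let the integral in \eqref{eq:osgood} be finite. Then the
  numbers $\theta_k=\min(\kappa(2^{k/2}),2^{k/2})$, $k\ge0$, satisfy
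  $\sum\theta_k^{-1}<\infty$. Put
  \begin{displaymath}
    a_{2k}=2^{k+1},\qquad a_{2k+1}=2^{-k},\qquad
    R_n=a_{n-1}+a_{n+1},\qquad r_n=R_n/\theta_{\lfloor n/2\rfloor}.
  \end{displaymath}
  Then $a_na_{n+1}\in\{2,4\}$ and $R_na_n=6$, so $\sum r_na_n<\infty$.
  By \eqref{eq:plane}, $K_n\subset R_nB$. Finally,
  $r_{2k+1}\ge6\cdot2^{k/2}$, whence $S_n\ge2^{k/2}$ for
  $k=\lfloor n/2\rfloor$. Thus $S_n\to\infty$ and
  $R_n/r_n=\theta_k\le\kappa(S_n)$.
\end{proof}

Part (i) shows that \eqref{eq:osgood} is also optimal in
Theorem~\ref{thr:shape}. The divergence part of (ii) strengthens the
example in \cite{MR} of a divergent continued fraction with
$\sum r_n=\infty$.

\begin{example}
  \label{ex:segments}
  Let $e_n\in\R^2$ be the unit vector at angle $n\pi/3$, let $e_n'$ be
  its rotation by $\pi/2$, and let $K_n=[-\ell e_n,\ell e_n]$. This
  continued fraction has period three and $F_3$ is bounded. We show that
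  it converges if and only if $\ell\le\sqrt6$. In particular,
  lengthening the segments does not lead to convergence, contrary to the
  suggestion in \cite[Example~4.8]{Mol}.

  If $\ell>\sqrt6$, apply Lemma~\ref{lemma:MR} with
  $w_n=\ell e_n'/\sqrt3$. Conversely, let $w_n=a_ne_n'+b_ne_n$ be as in
  that lemma, so that $\sum|b_n|<\infty$. For large $n$, the
  $e_n'$-component of $w_{n-1}-w_{n+1}$ vanishes, which gives
  $|a_{n-1}-a_{n+1}|\le\sqrt3(|b_{n-1}|+|b_{n+1}|)$. Hence $a_{2k}$ and
  $a_{2k+1}$ have limits $a$ and $a'$. The $e_n$-component gives
  $|a|,|a'|\le\ell/\sqrt3$. Therefore
  $1<\lim\la w_n,w_{n+1}\ra=aa'/2\le\ell^2/6$.
\end{example}

\section{Continued fractions of convex functions}
\label{sec:functions}

By Lemma~\ref{lemma:ex}, the results of Section~\ref{sec:conv} apply to
both transforms, and the terms may take infinite values. For example,
Corollary~\ref{cor:constant} replaces the condition $r^2+4r/R>4$ of
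\cite[Th.~5.1]{Mol} by $r>0$, with no upper bound on the term.

We now let the terms $f_n\in\Cvx_0(\R^d)$ be finite and otherwise
arbitrary. Since the approximants need not belong to $\KK_h$, we use
\emph{epi-convergence}. An increasing sequence in $\Cvx_0(\R^d)$
epi-converges to its supremum, and a decreasing one to the lower
semicontinuous hull of its infimum \cite[Prop.~7.4]{RW}. These limits
are the least upper and greatest lower bounds in $\Cvx_0(\R^d)$, so each
transform interchanges them. They also commute with the addition of a
finite, hence continuous, convex function.

Let $L_n$ and $U_n$ be the limits of $L_n^N$ and $U_n^N$ as
$N\to\infty$, and let $\star$ be the transform under consideration. Then
$L_n\le U_n$ and
\begin{equation}
  \label{eq:system}
  L_n^\star=f_n+U_{n+1},\qquad U_n^\star=f_n+L_{n+1}.
\end{equation}
The continued fraction epi-converges exactly when $L_1=U_1$. Since $f_n$
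can be cancelled in \eqref{eq:system}, this implies $L_n=U_n$ for all
$n$.

From now on, $f^*$ always denotes the Legendre--Fenchel transform. For
finite $f$ and any $g\in\Cvx_0(\R^d)$, we have
\begin{equation}
  \label{eq:infconv}
  (f+g)^*(u)=\min_v\bigl(f^*(u-v)+g^*(v)\bigr),
\end{equation}
see \cite[Th.~16.4]{Roc}. A series with terms in $[0,\infty]$ is called
convergent if some tail has a finite sum. The next two theorems are
counterparts of the vector criterion of \cite{MR}.

\begin{theorem}
  \label{thr:L}
  The Legendre--Fenchel continued fraction with finite terms $f_n$ fails
  to epi-converge if and only if there are $u_n\in\R^d$, $n\ge0$, such
  that
  \begin{displaymath}
    \sum\bigl(f_n(u_n)+f_n^*(u_{n-1}-u_{n+1})\bigr)\;\text{ converges
      and }\;\liminf\la u_n,u_{n+1}\ra>0.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Denote the terms of the series by $E_n$. The Fenchel inequality gives
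  \begin{equation}
    \label{eq:fenchel}
    \la u_n,u_{n+1}\ra\ge\la u_{n-1},u_n\ra-E_n.
  \end{equation}
  By \eqref{eq:system} and \eqref{eq:infconv},
  \begin{equation}
    \label{eq:bellman}
    L_n(u)=\min_v\bigl(f_n^*(u-v)+f_{n+1}(v)+L_{n+2}(v)\bigr).
  \end{equation}
  The same identity holds with the superscript $N$ if $n<N$.

  Let $L_1\ne U_1$. Since $U_1=(f_1+L_2)^*$, there are $u_0,u_1$ with
  \begin{displaymath}
    \delta=\la u_0,u_1\ra-L_1(u_0)-f_1(u_1)-L_2(u_1)>0.
  \end{displaymath}
  For $n\ge1$, let $u_{n+1}$ attain the minimum in \eqref{eq:bellman}
  for $u=u_{n-1}$. Telescoping along both parities shows that
  $\sum_{n\ge1}E_n\le\la u_0,u_1\ra-\delta$. By \eqref{eq:fenchel},
  $\la u_n,u_{n+1}\ra\ge\delta$ for all $n$.

  Conversely, take any sequence $\{u_n\}$. Iterating \eqref{eq:bellman}
  down to $L_N^N=L_{N+1}^N=0$ gives
  \begin{equation}
    \label{eq:energy}
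    L_n^N(u_{n-1})+f_n(u_n)+L_{n+1}^N(u_n)\le\sum_{j=n}^NE_j.
  \end{equation}
  If $\{u_n\}$ is as in the statement, choose $n$ with
  $\sum_{j\ge n}E_j<\la u_{n-1},u_n\ra$ and let $N\to\infty$. Then
  \begin{displaymath}
    L_n(u_{n-1})<\la u_{n-1},u_n\ra-f_n(u_n)-L_{n+1}(u_n)
    \le U_n(u_{n-1}).\qedhere
  \end{displaymath}
\end{proof}

\begin{theorem}
  \label{thr:A}
  The A-transform continued fraction with finite terms $f_n$ fails to
  epi-converge if and only if there are $u_n\in\R^d$ and numbers
  $a_n=a_{n+2}>0$, $n\ge0$, such that
  \begin{displaymath}
    \sum\Bigl(f_n(u_n)+f_n^*\Bigl(\frac{u_{n-1}-u_{n+1}}{a_n}\Bigr)\Bigr)
    \;\text{ converges and }\;\liminf\la u_n,u_{n+1}\ra>1+a_0a_1.
  \end{displaymath}
\end{theorem}
\begin{proof}
  For $g\in\Cvx_0(\R^d)$ and $t>0$, write $g(u;t)=tg(u/t)$. This is
  non-increasing in $t$. For $s,t>0$, the definitions give
  \begin{equation}
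    \label{eq:swap}
    g^o(u;t)\le s\iff
    \la x,u\ra\le t+sg(x)\text{ for all }x\iff g^*(u;s)\le t.
  \end{equation}

  \emph{Necessity.} Call $(v,t,s)$ \emph{admissible} for $g$ if
  $g(v;t')<s$ for some $t'\in(0,t)$; in particular, $t,s>0$. We first
  show that, if $(v,t,s)$ is admissible for $L_n$, then there is $w$
  such that $(w,\tilde t,\tilde s)$ is admissible for $L_{n+2}$, where
  \begin{equation}
    \label{eq:step}
    \tilde t=t-f_n^*(v-w;s),\qquad\tilde s=s-f_{n+1}(w;\tilde t).
  \end{equation}
  Take positive $t'<t$ and $s'<s$ with $L_n(v;t')\le s'$. By
  \eqref{eq:system}, \eqref{eq:swap} and \eqref{eq:infconv}, some $w$
  satisfies
  \begin{displaymath}
    f_n^*(v-w;s')+U_{n+1}^*(w;s')\le t'.
  \end{displaymath}
  Thus we can choose $t''$ with $U_{n+1}^*(w;s')<t''<\tilde t$. By
  \eqref{eq:swap} and \eqref{eq:system},
  $f_{n+1}(w;t'')+L_{n+2}(w;t'')\le s'$. Hence
  $L_{n+2}(w;t'')<\tilde s$, as required.

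  Let $L_1\ne U_1$, and choose $v_0,s_0$ with $L_1(v_0)<s_0<U_1(v_0)$.
  Since $U_1=(f_1+L_2)^o$, there is $v_1$ with
  $\la v_0,v_1\ra>1+s_0(f_1+L_2)(v_1)$. For $\eta>0$, put
  \begin{displaymath}
    t_0=t_1=1+\eta,\qquad s_1=L_2(v_1)+\eta,\qquad
    s_{-1}=s_1+f_1(v_1;t_1).
  \end{displaymath}
  Then $(v_n,t_n,s_n)$ is admissible for $L_{n+1}$ for $n=0,1$. By
  \eqref{eq:step}, the sequence extends to all $n$ with this property
  and with
  \begin{displaymath}
    t_{n-1}-t_{n+1}=f_n^*(v_{n-1}-v_{n+1};s_{n-1}),\qquad
    s_{n-2}-s_n=f_n(v_n;t_n),\qquad n\ge1.
  \end{displaymath}
  The Fenchel inequality for $(v_{n-1}-v_{n+1})/s_{n-1}$ and $v_n/t_n$
  gives
  \begin{displaymath}
    \la v_{n-1}-v_{n+1},v_n\ra
    \le t_n(t_{n-1}-t_{n+1})+s_{n-1}(s_{n-2}-s_n).
  \end{displaymath}
  Hence $G_n=\la v_{n-1},v_n\ra-t_{n-1}t_n-s_{n-2}s_{n-1}$ is
  non-decreasing. If $\eta$ is small enough, then $G_1>0$.

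  The positive sequences $t_n$ and $s_n$ decrease along each parity.
  Choose $2$-periodic sequences $\bar t_n$ and $\bar s_n$ strictly above
  the respective limits, and so close to them that
  \begin{displaymath}
    \liminf\la v_n,v_{n+1}\ra>\bar t_0\bar t_1+\bar s_0\bar s_1.
  \end{displaymath}
  Eventually $t_n\le\bar t_n$ and $s_n\le\bar s_n$. Therefore
  $\sum f_n(v_n;\bar t_n)$ and
  $\sum f_n^*(v_{n-1}-v_{n+1};\bar s_{n-1})$ converge, by comparison
  with telescoping series. It remains to put $u_n=v_n/\bar t_n$ and
  $a_n=\bar s_{n+1}/\bar t_{n+1}$.

  \emph{Sufficiency.} Given $u_n$ and $a_n$, define for large $n$
  \begin{displaymath}
    t_n=1+\sum_{j=n,n+2,\dots}f_j^*(u_{j-1}-u_{j+1};a_j),\qquad
    s_n=a_n+\sum_{j=n+1,n+3,\dots}f_j(u_j).
  \end{displaymath}
  We claim that $L_n^N(u_{n-1};t_n)\le s_n$. This is trivial for $n=N$
  and $n=N+1$. If it holds for $n+2$, then $t_{n+2}\ge1$ implies
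  \begin{displaymath}
    (U_{n+1}^N)^o(u_{n+1};t_{n+2})\le f_{n+1}(u_{n+1})+s_{n+2}=s_n.
  \end{displaymath}
  By \eqref{eq:swap}, $(U_{n+1}^N)^*(u_{n+1};s_n)\le t_{n+2}$. Since
  $s_n\ge a_n$, we also have
  $f_n^*(u_{n-1}-u_{n+1};s_n)\le t_n-t_{n+2}$. Now \eqref{eq:infconv}
  and \eqref{eq:swap} prove the claim for $n$.

  Letting $N\to\infty$ gives $L_n(u_{n-1};t_n)\le s_n$. If the continued
  fraction epi-converges, then $L_n=U_n=(f_n+L_{n+1})^o$. Taking
  $x=u_n/t_{n+1}$ in \eqref{eq:swap} then yields
  \begin{displaymath}
    \la u_{n-1},u_n\ra\le t_nt_{n+1}+s_n(f_n(u_n)+s_{n+1}).
  \end{displaymath}
  The right-hand side tends to $1+a_0a_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:MR}]
  For $f_n=s_{K_n}$, the functions $L_1$ and $U_1$ are the support
  functions of $F^-$ and $F^+$. The function $f_n^*$ is zero on $K_n$
  and infinite elsewhere. Given $u_n$ and $a_n$ from
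  Theorem~\ref{thr:A}, put $w_n=u_n/a_{n+1}$. Given $w_n$, put $a_n=a$
  and $u_n=aw_n$ with $a$ sufficiently large.
\end{proof}

\begin{corollary}
  \label{cor:functions}
  Let all terms be finite.
  \begin{enumerate}
  \item[(i)] For a constant term $f$, the Legendre--Fenchel continued
    fraction epi-converges if and only if $f^{-1}(0)=\{0\}$, and the
    A-transform one does so if and only if $f^{-1}(0)\subset B$.
  \item[(ii)] If the Legendre--Fenchel continued fraction epi-converges,
    so does the A-transform continued fraction with the same terms.
  \item[(iii)] If $C^{-1}f_n\le g_n\le Cf_n$ pointwise for a constant
    $C\ge1$ and all $n$, then either both Legendre--Fenchel continued
    fractions epi-converge or neither does.
  \item[(iv)] If $d=1$, the Legendre--Fenchel continued fraction
    epi-converges if and only if $\sum f_n(t)=\infty$ for every $t\ne0$.
  \end{enumerate}
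\end{corollary}
\begin{proof}
  (i) Let $\rho\ge0$. If $f^{-1}(0)\subset\rho B$ and $f(u_n)\to0$,
  convexity gives $\limsup\|u_n\|\le\rho$. With $\rho=0$ and $\rho=1$,
  this rules out the sequences in Theorems~\ref{thr:L} and~\ref{thr:A},
  respectively. For the converse, let $u_n$ be constantly equal to a
  zero of $f$ outside $\rho B$, and take $a_n$ small.

  (ii) If $u_n$ is as in Theorem~\ref{thr:A}, then
  $u_n/\max(1,a_0,a_1)$ is as in Theorem~\ref{thr:L}.

  (iii) Since $g_n^*(p/C)\le f_n^*(p)/C$, a sequence $u_n$ as in
  Theorem~\ref{thr:L} for $\{f_n\}$ gives the sequence $u_n/C$ for
  $\{g_n\}$. The assumption is symmetric.

  (iv) If $\sum f_n(t)<\infty$, take $u_n=t$. Conversely, let $u_n$ be
  as in Theorem~\ref{thr:L}, and choose $m$ with
  $\delta=u_{m-1}u_m-\sum_{n\ge m}E_n>0$. By \eqref{eq:fenchel}, all
  $u_n$ with $n\ge m-1$ have the same sign, say positive. Put
  $v_{m-1}=u_{m-1}$, $v_m=u_m$ and $v_{n+1}=\min(v_{n-1},u_{n+1})$. Then
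  \begin{displaymath}
    0<v_n\le u_n,\qquad
    0\le v_{n-1}-v_{n+1}\le\max(u_{n-1}-u_{n+1},0).
  \end{displaymath}
  Thus replacing $u$ by $v$ does not increase $E_n$, and
  \eqref{eq:fenchel} gives $v_nv_{n+1}\ge\delta$. Hence $u_n\ge t$ for
  $t=\delta/\max(u_{m-1},u_m)$, and $\sum f_n(t)<\infty$.
\end{proof}

Example~\ref{ex:segments} shows that (iii) fails for sets, and so for
the A-transform.

\begin{corollary}
  Let $d\ge2$ and $r_n>0$. Consider Example~\ref{ex:L}, or
  Example~\ref{ex:A} with $h(x)=\|x\|$. All continued fractions with
  $f_n\ge r_nh$ converge in $\rho_h$ if and only if
  $\sum\sqrt{r_nr_{n+1}}=\infty$.
\end{corollary}
\begin{proof}
  Sufficiency is Theorem~\ref{thr:sqrt}. For the A-transform, necessity
  follows from Theorem~\ref{thr:sets}(ii). For the Legendre--Fenchel
  transform, let the series converge and take $a_n$ from \eqref{eq:an}.
  Construct $w_n$ and $p_n$ as in \eqref{eq:plane}, but with lengths
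  $\|w_n\|=\sqrt{a_n}$. The functions $f_n=r_nh+|\la p_n,\cdot\ra|$
  satisfy $f_n(w_n)=r_na_n/2$ and $f_n^*(p_n)=0$. By
  Theorem~\ref{thr:L}, the approximants do not epi-converge. They are
  finite, so they cannot converge in $\rho_h$ either.
\end{proof}

\begin{example}
  \label{ex:rate}
  Let $d=1$, $r>0$ and $q=\exp(-\arsinh(r/4))$, so that $q^{-1}-q=r/2$.
  Put $u_n=q^n$ and $f_n(x)=\frac r2\max(u_n|x|,x^2)$. Then $f_n\ge rh$
  and $f_n^*(u_{n-1}-u_{n+1})=0$, so $E_n=u_{n-1}u_n-u_nu_{n+1}$. By
  \eqref{eq:energy},
  \begin{displaymath}
    U_1^N(1)-L_1^N(1)\ge u_0u_1-\sum_{n=1}^NE_n=q^{2N+1}.
  \end{displaymath}
  For $N\ge2$, the left-hand side equals $|z_N(1)-z_{N-1}(1)|$. This
  matches \eqref{eq:rate} with $c=2$ up to a constant factor.
\end{example}

\end{document}
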